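# Hadronic Matter with an Arbitrary Mass Spectrum: Cooling and Stability of the Expanding Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal Bose–Fermi gas with any mass spectrum is followed through a Bjorken expansion. For the baryonless gas the approximate power law of cooling is replaced by optimal upper and lower bounds. Conserved charges always lower the temperature, by an explicitly bounded amount. The baryonless hadron gas is proved to expand stably at every temperature. A sufficiently small nonzero baryon density always destroys this stability at a late stage.

---

Suppose that the matter formed in a heavy ion collision passes through a stage in which it is an ideal hadron gas in thermal and chemical equilibrium, expanding along the beam axis [1]. Its cooling was computed numerically in [2,3], with all hadrons up to $\Omega^-$ and with baryon number and strangeness conserved. Three observations were made:

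- The temperature is close to $T_0(t_0/t)^a$, where $a\simeq0.18$ is about the squared sound velocity $c_s^2$.
- The baryon density has little influence on this curve.
- The baryonless gas obeys the stability condition $d(sc_s/T)/dT>0$ of [4].

The first observation was later refined, again numerically, to $a\simeq c_s^2(T_0)$ [5]. The sound velocity has since been computed for larger spectra [6] and on the lattice [7]. The closest rigorous results known to us concern the sound velocity and stability of a single classical species [8], and bounds on a mass distribution derived from its pressure [9].

Our aim is to replace all three observations by theorems valid for every spectrum, with exact quantum statistics, and to find their limits. For the first and the third, these limits are reached within the hadron gas itself.

Take finitely many species with masses $m_i$, degeneracies $d_i$ and vectors of conserved charges $q_i$. Every particle comes with its antiparticle. The smallest mass is $m$ and the largest is $M>0$. With $\hbar=c=1$,

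$$P=T\sum_i d_ig_i\int\frac{d^3p}{(2\pi)^3}\ln\left(1+g_ie^{-(E_i-\mu_i)/T}\right),\tag{1a}$$

$$s=\frac{\partial P}{\partial T},\qquad n=\frac{\partial P}{\partial\mu},\qquad \epsilon=Ts+\mu\cdot n-P.\tag{1b}$$

Here $E_i=(p^2+m_i^2)^{1/2}$, $\mu_i=q_i\cdot\mu$, and $g_i=+1$ for fermions and $-1$ for bosons. Bosons with $\mu_i\ne0$ have $|\mu_i|<m_i$. The expansion is given by

$$s(t)=\frac{s_0t_0}{t},\qquad n(t)=\frac{n_0t_0}{t}.\tag{2}$$

We call the gas baryonless when all chemical potentials vanish, and we begin with this case.

Put $x=m_i/T$, $y=E_i/T$, $k=(y^2-x^2)^{1/2}$, $v=k/y$ and $W(y)=e^y/(e^y+g)^2$. The subscripts f, b and cl stand for $g=1$, $-1$ and $0$. One state contributes $T^3h(x)/2\pi^2$ to $s$, where

$$h(x)=\frac13\int_x^\infty k^3yW\,dy,\qquad h'(x)=-x\int_x^\infty kyW\,dy.\tag{3}$$

Its inverse squared sound velocity is

$$u(x)=3-\frac{xh'}{h}=\frac1h\int_x^\infty ky^3W\,dy.\tag{4}$$

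For the whole gas write $U=c_s^{-2}=d\ln s/d\ln T$, and let $\langle\cdot\rangle$ be the average over species and energies with weight $d_iky^3W\,dy$. Summing (4) and differentiating gives

$$U=\frac3{\langle v^2\rangle},\qquad T\frac{dU}{dT}=U\left(2+\langle v^{-2}\rangle-U\right).\tag{5}$$

We shall often use Chebyshev's inequality: multiplying a weight by an increasing function raises the mean of any increasing function. The function

$$\zeta(y)=-\frac{yW'}{2W}=\frac y2\tanh\frac y2,\quad \frac y2,\quad \frac y2\coth\frac y2\qquad(\text{f, cl, b})\tag{6}$$

is strictly increasing. Also, $e^yW_{\rm f}$ increases and $e^yW_{\rm b}$ decreases. In the variable $\gamma=y/x$, all the weights above have the form (function of $\gamma$)$\times W(x\gamma)$. They therefore shift to lower velocities when $x$ grows, and also in the order f, cl, b. In particular,

$$u(0)=3,\qquad u'>0\quad(x>0),\qquad u_{\rm f}\le u_{\rm cl}\le u_{\rm b}.\tag{7}$$

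**Lemma.** *For bosons and fermions and all $x\ge0$,*

$$xu'\le u,\tag{8a}$$

$$\max(x,2)^2+2\le u(u-1)\le\max(x,6)^2+10.\tag{8b}$$

*Proof.* Classically $h_{\rm cl}=x^3K_3(x)$ and $u_{\rm cl}=3+xK_2/K_3$. Bessel's equation gives $xu_{\rm cl}'=u_{\rm cl}^2-x^2-9$.

The ratio $K_3/K_2$ is the mean of $\cosh3\theta/\cosh2\theta$ with weight $e^{-x\cosh\theta}\cosh2\theta$, so it decreases with $x$. Hence $xu_{\rm cl}'\ge u_{\rm cl}-3$. Further,

$$\sqrt x\,e^xK_3(x)\propto\int_0^\infty e^{-w}w^{5/2}\left(1+\frac w{2x}\right)^{5/2}dw$$

is log-convex, because its integrand is. Hence $u_{\rm cl}-xu_{\rm cl}'=x^2(\ln K_3)''\ge1/2$. These facts give bounds of a familiar type [10],

$$x^2+6\le u_{\rm cl}(u_{\rm cl}-1)\le x^2+\tfrac{17}2.\tag{9}$$

For quantum statistics $h/x^3=\sum_{j\ge1}(-g)^{j-1}K_3(jx)/j$, and (8a) says that this function is log-convex. For bosons it is a sum of log-convex terms. For fermions Bessel's equation gives

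$$xu'=u^2-9-x^2\rho,\qquad \rho=\frac{\sum(-1)^{j-1}jK_3(jx)}{\sum(-1)^{j-1}K_3(jx)/j}\ge1-\frac{2K_3(2x)}{K_3(x)},$$

since both series alternate with decreasing terms. By (9), $u_{\rm cl}\ge\frac12+(x^2+\frac{25}4)^{1/2}\ge2+\frac45x$. Integrating $K_3'/K_3=-u_{\rm cl}/x$ yields $K_3(2x)/K_3(x)\le\frac14e^{-4x/5}$. Thus $x^2(1-\rho)\le\frac12x^2e^{-4x/5}<0.43$. By (7) and (9),

$$u-xu'=x^2+9-u(u-1)-x^2(1-\rho)>0.5-0.43>0.$$

By (7), it suffices to prove the lower bound in (8b) for fermions with $x\ge2$, and the upper bound for bosons with $x\ge6$. Bounding $e^yW$ in (3) by its extreme values gives

$$u_{\rm f}-3\ge(1-2e^{-x})(u_{\rm cl}-3),\qquad u_{\rm b}-3\le(1-e^{-x})^{-2}(u_{\rm cl}-3).$$

From (9), $(u_{\rm cl}-\frac12)(u_{\rm cl}-3)\le x^2+3$. In the respective ranges, therefore,

$$u_{\rm f}(u_{\rm f}-1)\ge x^2+6-4(x^2+3)e^{-x}\ge x^2+2,$$

$$u_{\rm b}(u_{\rm b}-1)\le(1-e^{-x})^{-4}\left(x^2+\tfrac{17}2\right)\le x^2+10.\qquad\square$$

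We can now say exactly how far the initial sound velocity $c_0=c_s(T_0)$ determines the cooling. Two comparison gases are needed, both with temperature $T_0$ and sound velocity $c_0$ at time $t_0$:

- $T_+(t)$ is the temperature of a single species of fermions, whose mass is fixed by $c_0$.
- $T_-(t)$ is the temperature of a mixture of massless particles and bosons of mass $M$, whose proportion is fixed by $c_0$.

Both exist by (7) and (8b).

**Theorem 1.** *For every baryonless ideal gas, $1/T$ is a convex function of $\ln t$, and for $t\ge t_0$*

$$T_-(t)\le T(t)\le T_+(t)\le\frac{T_0}{1+c_0^2\ln(t/t_0)}.\tag{10}$$

The curves $T_\pm$ belong to ideal gases. So $T_+$ is the best upper bound in terms of $T_0,c_0$, and $T_-$ is the best lower bound in terms of $T_0,c_0,M$.

*Proof.* By (8a) the entropy density of each species is log-convex in $1/T$, and hence so is their sum. By (2), $\ln t$ is increasing and concave in $1/T$, so the inverse function is convex. Its slope at $t_0$ is $c_0^2/T_0$. Applied to $T_+$, this gives the last inequality.

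For the middle inequality, fix $T$ and define $x$ by $u_{\rm f}(x)=U(T)$. Our gas and this reference Fermi gas have the same $\langle v^2\rangle$. We claim that

$$\langle v^{-2}\rangle\ge\langle v^{-2}\rangle_{\rm f}.\tag{11}$$

Put $z=x\gamma/2$ and $\zeta=z\tanh z$, and let a dot mean $d/d\ln\gamma$. Define a function $Q$ on $(0,\infty)$ by

$$Q(\zeta)=\dot\zeta=\zeta+\frac{z^2}{\cosh^2z}=\zeta-\zeta^2+z^2.$$

With $\tau=\tanh z$ and $\omega=z/\cosh^2z$, differentiation gives

$$Q''=-2+2\,\frac{\tau-\omega+2z\tau\omega}{(\tau+\omega)^3}\le4.\tag{12}$$

Here we used $\tau-\omega\le\tau^3$ and $z\omega\le\tau^2$, which follow from $\tanh z\le z\le\sinh z$.

For a massive species $i$, let $\zeta_i$ be the function (6) at $y=x_i\gamma$. Fermions have $\dot\zeta_i=Q(\zeta_i)$, and bosons have $\dot\zeta_i\le\zeta_i\le Q(\zeta_i)$. Put $\Delta=\zeta_i-\zeta$ and $R=W_i(x_i\gamma)/W_{\rm f}(x\gamma)$. Then $\dot R=-2\Delta R$, and (12) gives

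$$\dot\Delta\le Q(\zeta+\Delta)-Q(\zeta)\le\Delta Q'+2\Delta^2.$$

Consequently

$$\frac{d^2R}{d\zeta^2}=\frac{2R}{Q^2}\left(2\Delta^2+\Delta Q'-\dot\Delta\right)\ge0.$$

The normalized velocity distribution of our gas, divided by that of the reference gas, is a positive combination of such ratios $R$. It is therefore convex in $\zeta$. Massless species only add a positive weight at $v=1$. The difference of the two distributions is thus nonpositive inside one interval $w_1<v^2<w_2$ and nonnegative elsewhere.

We finish with the crossing argument of [11]. Unless the distributions coincide, the integral of $(v^2-w_1)(v^2-w_2)/v^2$ against their difference is positive. Since their norms and their means of $v^2$ agree, this integral equals $w_1w_2(\langle v^{-2}\rangle-\langle v^{-2}\rangle_{\rm f})$. This proves (11).

By (5) and (11), $T\,dU/dT\ge-xu_{\rm f}'(x)$. Since $U=u_{\rm f}(x(T))$ and $u_{\rm f}'>0$, the effective mass $Tx(T)$ is nondecreasing in $T$. For $T\le T_0$ we get $U(T)\le u_{\rm f}(T_0x(T_0)/T)$. But $\ln(t/t_0)=\int_T^{T_0}U\,d\ln T$, so our gas reaches each temperature no later than the Fermi gas. Hence $T\le T_+$.

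For the first inequality, (3) shows that $2-xh''/h'$ is the mean of $v^{-2}$ with weight $kyW\,dy$. By the ordering stated after (6), this mean is largest for bosons of mass $M$. With $x_i=m_i/T_0>0$, $X=M/T_0$ and $\lambda\ge1$, integration gives

$$\frac{h_i'(\lambda x_i)}{h_i'(x_i)}\ge\frac{h_{\rm b}'(\lambda X)}{h_{\rm b}'(X)}.$$

Multiply by $-d_ix_ih_i'(x_i)=d_i(u_i-3)h_i(x_i)$, integrate over $1\le\lambda\le T_0/T$ and sum over species. The result is

$$\frac{t_0}t\le\left(\frac T{T_0}\right)^3\left[1-\left(\frac1{c_0^2}-3\right)\frac{h_{\rm b}(X)-h_{\rm b}(M/T)}{X|h_{\rm b}'(X)|}\right].\tag{13}$$

Equality holds for the mixture defining $T_-$. Hence $T\ge T_-$. $\square$

For $T_0=210$ MeV, $c_0^2=0.18$ and $t=10.4\,t_0$, the last member of (10) is 148 MeV. The computation in [2] gave 140 MeV at that time. The hadron gas thus cools almost as slowly as its initial sound velocity permits.

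Convexity also explains why the power law fits so well. Let $T(t_1)=\frac23T_0$, as between 210 and 140 MeV. Choose $a$ so that the power law is exact at $t_0$ and $t_1$. Between these times $1/T$ lies below its chord in the variable $\ln t$, which gives the lower bound in

$$0.979<\frac{T(t)}{T_0(t_0/t)^a}<1.021\tag{14}$$

for every spectrum. If $c_s^2(t_0)\ge a\ge c_s^2(t_1)$, the tangents at the two ends give the upper bound.

Let us now restore the conserved charges, in any number. Denote by $\bar T(t)$ the temperature of the baryonless gas with the same spectrum and the same $s_0t_0$, and put

$$\eta=\left(\frac MT+4\right)\frac{\mu\cdot n}{2Ts}.\tag{15}$$

**Theorem 2.** *In every equilibrium state,*

$$(1-\eta)\,s(T,\mu)\le s(T,0)\le s(T,\mu).\tag{16}$$

*Thus $T(t)\le\bar T(t)$ throughout the expansion. Whenever $\eta=\eta(t)<1$,*

$$(1-\eta)^{1/3}\,\bar T(t)\le\bar T\!\left(\frac t{1-\eta}\right)\le T(t)\le\bar T(t).\tag{17}$$

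*Proof.* Take one particle–antiparticle pair with $\alpha=\mu_i/T\ge0$. Its net density is

$$\nu=\frac{d_iT^3}{2\pi^2}\int_x^\infty kyH\,dy,\qquad H=\frac{\sinh\alpha}{\cosh y+g\cosh\alpha}.$$

We show that $\nu$ is convex in $\mu_i\ge0$ and that, at fixed $\mu_i$,

$$0\le T\partial_T\nu\le(x+4)\nu.\tag{18}$$

The Maxwell relation $\partial s/\partial\mu_i=\partial_T\nu$ then places the excess entropy of the pair between $0$ and $(x+4)\mu_i\nu/2T$. Summing over pairs gives (16), because $\sum\mu_i\nu=\mu\cdot n$. Eq. (17) follows from (2) and $U\ge3$.

For bosons $H=2\sum_je^{-jy}\sinh j\alpha$, which gives convexity. The classical mean of $y$, with weight $kye^{-y}dy$, lies between $x+\frac32$ and $x+3$. Indeed, $k^2/2y\le y-x\le k^2/y$, and $k^2/y$ has mean 3.

At fixed momentum, $T\partial_T$ multiplies the $j$-th term of $H$ by $jy-j\alpha\coth j\alpha$. The mean of this factor is at least $jx+\frac32-(j\alpha+1)>0$. This is the lower bound in (18). Next,

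$$T\partial_T\ln H=\frac{y+\alpha}2\coth\frac{y+\alpha}2+\frac{y-\alpha}2\coth\frac{y-\alpha}2-\alpha\coth\alpha\le y+1.$$

Since $e^yH$ decreases, the mean of $y$ is at most its classical value. This gives the upper bound.

For fermions, integration by parts gives

$$\nu=\frac{d_i}{6\pi^2}\int_{-\infty}^\infty N(\mu_i+Ty)W(y)\,dy,\qquad N(E)={\rm sgn}(E)\,(E^2-m_i^2)_+^{3/2}.$$

Up to positive factors, $\partial_{\mu_i}^2\nu$ and $\partial_T\nu$ are the integrals of $N''(\mu_i+Ty)$ against $W(y)$ and against $\int_{|y|}^\infty y'W(y')dy'$, respectively. Both kernels are even and decrease with $|y|$. The function $N''$ is odd and nonnegative for $E>0$. Pairing $E$ with $-E$ shows that both integrals are nonnegative for $\mu_i\ge0$.

Finally, homogeneity and convexity give

$$T\partial_T\nu=3\nu-\mu_i\partial_{\mu_i}\nu-m_i\partial_{m_i}\nu\le2\nu-m_i\partial_{m_i}\nu.$$

The ratio $-m_i\partial_{m_i}\nu/\nu$ is the mean of $x^2/k^2$ with weight $kyH$. Since $e^yH$ now increases, this mean is at most the classical value $xK_1/K_2\le x$. $\square$

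The O–U initial state of [2] has $T=212$ MeV, $\mu_B=133$ MeV, $n_B=0.25\ {\rm fm}^{-3}$, $n_S=0$ and $s=13.68\ {\rm fm}^{-3}$. Then $\eta=0.068$, so the charges lower the initial temperature by less than 2.4%.

We turn to the stability of the baryonless gas, that is, to the condition

$$\frac d{dT}\left(\frac{sc_s}T\right)>0.\tag{19}$$

It is in question because the sound velocity of a mixture can fall as the temperature rises.

**Theorem 3.** *Condition (19) holds if any one of the following is true:*

*(a) $M\le24\,T$;*

*(b) $M\le(5+2\sqrt6)\,m$;*

*(c) the total number of states $\sum d_i$ is at most $10^6$ times the number of states of mass $m$.*

*The constant in (b) is optimal. The constant in (a) cannot be raised to 26, nor that in (c) to $4\cdot10^7$.*

By (c), the baryonless gas of [2,3] is stable at **all** temperatures. This remains true after adding resonances of any masses, up to a million states in all.

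*Proof.* Let a bar denote the average over species with the entropy weights $d_ih(x_i)$. Then $U=\bar u$ and $T\,dU/dT=\overline{u^2}-U^2-\overline{xu'}$. Condition (19) reads $T\,dU/dT<2U(U-1)$, or

$$\overline{u^2}-\overline{xu'}<3U^2-2U.\tag{20}$$

We use the device behind the variance bound of [12]. For $A>1$ put $A^*=5A-2+2\sqrt{6A(A-1)}$. Then $(A+A^*+2)^2=12AA^*$, so $(A+A^*)U-AA^*\le3U^2-2U$ for all $U$. Since $u'\ge0$, it suffices to find $A$ such that

$$\sum_id_ih(x_i)(u_i-A)(u_i-A^*)<0.\tag{21}$$

Write $r=5+2\sqrt6$ and $Z=A(A-1)$. For $Z\ge5$,

$$A^*(A^*-1)=49Z+6+20\sqrt6\,\sqrt{Z(Z+\tfrac14)}>r^2Z+11.$$

By (8b), every species with $x_i\le x_*:=r\sqrt Z$ therefore has $u_i<A^*$.

In case (a) take $A$ slightly below 3. Since $r\sqrt6>24$, all terms of (21) are negative.

In cases (b) and (c) put $X=\max(m/T,2)$ and $Z=X^2+1$. By (8b), all $u_i>A$. In case (b) all $x_i<x_*$, and again all terms are negative.

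In case (c) we compare the lightest states with the positive terms. Put $b=A-\frac12$, so that $b^2\ge21/4$, and define $A_1>A$ by $A_1(A_1-1)=X^2+2$. Then $A^*-\frac12>9.7b$ and $A_1-\frac12<1.1b$. By (8b), a lightest state has $A_1\le u\le\frac12+3b$. The product $(u-A)(A^*-u)$ increases on this interval, so it is at least

$$(A_1-A)(A^*-A_1)=\frac{A^*-A_1}{A_1+A-1}>\frac{8.6}{2.1}>4.$$

Since $-h_{\rm cl}'/h_{\rm cl}=K_2/K_3<1$ and $K_3(2)>0.647$, the same state has

$$h\ge(1+e^{-2})^{-2}h_{\rm cl}(X)>4e^{-(X-2)}.$$

Each lightest state thus contributes less than $-16e^{-(X-2)}$ to (21).

A state with a positive contribution has $x>x_*\ge22+8(X-2)$. From $u-\frac12\le(x^2+\frac{41}4)^{1/2}$ and $A^*-\frac12\ge(x_*^2+\frac{41}4)^{1/2}$ we get $u-A^*\le x-x_*$ and $u-A\le x$.

For $x\ge22$, eq. (9) gives $K_2/K_3\ge1-5/(2x)>0.88$. Also $h_{\rm cl}(22)<22^3K_{7/2}(22)<1.04\cdot10^{-6}$. For either statistics, then, $h(x)<1.1\cdot10^{-6}e^{-0.88(x-22)}$. Using $x\le22e^{(x-22)/22}$, the contribution is below

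$$1.1\cdot10^{-6}\cdot22\,(x-x_*)\,e^{-0.8(x-22)}<1.2\cdot10^{-5}e^{-6(X-2)}.$$

A million such states are outweighed by one lightest state. This proves (c).

For the optimality of (b), take two species with masses $m$ and $\lambda m$, where $\lambda>r$. Let $T\to0$, choosing the heavy degeneracy so that its share of the entropy tends to $1/(\lambda+1)$. By (8), $u_i/x_i\to1$ and $\overline{xu'}\le U$. Hence

$$\frac{\overline{u^2}-\overline{xu'}}{U^2}\to\frac{(\lambda+1)^2}{4\lambda}>3,$$

and (20) fails.

For (a) and (c), take one massless boson state and $d$ boson states with $x=26$. The latter have $D=u-3>23.5$ by (8b). Put $V=U-3$, so that their share of the entropy is $V/D$. By (8a), condition (20) fails if

$$D>11+\frac3D+3V+\frac{12}V.$$

This holds for $1.6\le V\le2.5$. The value $V=2$ corresponds to $d=2h_{\rm b}(0)/[(D-2)h_{\rm b}(26)]$, which we round to an integer. Since $h_{\rm b}(0)=4\pi^4/45$ and $h_{\rm b}(26)>26^3K_{1/2}(26)>2.2\cdot10^{-8}$, we have $d<4\cdot10^7$. $\square$

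One question remains: do stability and the relation $a\simeq c_s^2$ survive a small baryon density? For a charged gas, (19) becomes the requirement that

$$\Sigma=\frac{s^2c_s}{\epsilon+P}\tag{22}$$

increase with $s$ along the isentrope (2), and hence decrease with time. Indeed, $d\ln\Sigma/d\ln s=1-c_s^2+d\ln c_s/d\ln s$ is the relativistic fundamental derivative [13].

Consider the gas of [2], with $n_S=0$ and the isospin-averaged masses $m_\pi=138$ MeV and $m_N=939$ MeV. Fix $s_0$, put $\sigma=s_0/n_B^0$, and let $a(t)=-d\ln T/d\ln t$. By Theorem 3 and continuity, the expansion is stable down to any fixed temperature once $\sigma$ is large enough. The limit is not uniform, however.

**Theorem 4.** *Let $0<a_1<a_2<2/3$. As $\sigma\to\infty$ there are times $t_1<t_2$ with $t_2/t_1\to1$ at which*

$$T\sim\frac{m_\pi}\sigma,\qquad a(t_j)\to a_j,\qquad c_s^2(t_j)\sim(1+a_j)\frac T{m_N}.\tag{23}$$

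*Consequently $a/c_s^2\to\infty$ at these times, and the stability condition is violated for every sufficiently small $n_B^0>0$.*

*Proof.* Take $T$ small and $0<\mu_B\le m_N$. The density $n_S$ increases strictly with $\mu_S$ and is negative at $\mu_S=0$. It is positive at $\mu_S=200$ MeV, because there the $S=1$ kaons have $m_i-\mu_i<300$ MeV while all $S<0$ hadrons have $m_i-\mu_i>370$ MeV. So $n_S=0$ fixes $\mu_S$ continuously between these values. Every hadron other than pions and nucleons then has $m_i-\mu_i>170\ {\rm MeV}>m_\pi$.

Label the states by $x=m_\pi/T$ and $\xi=x^2n_\pi/n_N$, where $n_\pi$ and $n_N$ are the pion and nucleon densities. Let $x\to\infty$ with $\xi$ in a compact subset of $(0,\infty)$. All estimates below are uniform in such $\xi$. We have

$$n_\pi\sim3\left(\frac{m_\pi T}{2\pi}\right)^{3/2}e^{-x},\qquad n_N\sim4\left(\frac{m_NT}{2\pi}\right)^{3/2}e^{-(m_N-\mu_B)/T},$$

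so $m_N-\mu_B\to m_\pi$. The other hadrons and the quantum corrections are exponentially small relative to $n_N$. It follows that $\epsilon+P\sim m_Nn_N$ and

$$\frac s{n_B}=\frac52+\frac{m_N-\mu_B}T+o(1)=x-2\ln x+\ln\xi+{\rm const}+o(1).\tag{24}$$

Next we find $a$ and $c_s$. Along the isentrope, the vector $\delta=d(T,\mu)/d\ln s$ solves $P''\delta=(s,n)$, where $P''$ is the positive definite Hessian of (1a). Also $d\epsilon=(\epsilon+P)\,d\ln s$. Therefore $(\epsilon+P)c_s^2$ is the maximum of $2(s,n)\cdot\delta-\delta\cdot P''\delta$ over all vectors $\delta$. Written out, this is

$$\frac{(\epsilon+P)c_s^2}T=\max_\phi\sum_id_i\int\frac{d^3p}{(2\pi)^3}\,W\!\left(\frac{E_i-\mu_i}T\right)\left(2Y_i\phi_i-\phi_i^2\right).\tag{25}$$

Here $Y_i=p^2/(3E_iT)$ and $\phi_i=aE_i/T+b_BB_i+b_SS_i$, with $B_i$ and $S_i$ the baryon number and strangeness. The maximizing $a$ is the cooling exponent.

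Let $\phi_N$ be the mean of $\phi$ over nucleons. The part of (25) due to pions and nucleons does not contain $b_S$. Divided by $n_N$, it converges coefficient by coefficient to

$$2\phi_N-\phi_N^2+2a-\left(\tfrac32+\xi\right)a^2.\tag{26}$$

The other hadrons raise the maximum by at most $o(n_N)$, since $2Y\phi-\phi^2\le Y^2$. They lower it by at most $o(n_N)$, as one sees by inserting the maximizer of (26), which has $b_B=O(x)$, together with $b_S=0$. Since (26) is strictly concave,

$$a=\frac1{3/2+\xi}+o(1),\qquad c_s^2=\frac T{m_N}\,\bigl(1+a+o(1)\bigr).\tag{27}$$

Put $\xi_j=1/a_j-3/2$, so that $\xi_1>\xi_2>0$. By (24) and continuity, every large $\sigma$ is attained by a state with $\xi=\xi_1$ and $x\sim\sigma$. Strict convexity of $P$ means that $(s,n_B,n_S)$ determines the state. This state is therefore the solution of (2) at some time $t_1>t_0$.

Follow the expansion from $t_1$. While $\xi_2/2\le\xi\le2\xi_1$, eq. (27) keeps $a=d\ln x/d\ln t$ above a positive constant, so $x$ grows. By (24), $\xi$ reaches $\xi_2$ after $x$ has grown by $\ln(\xi_1/\xi_2)+o(1)$. This happens at a time $t_2$ with $\ln(t_2/t_1)=O(1/x)$, which proves (23).

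The factor $s^2/(\epsilon+P)\sim\sigma s/m_N$ changes by a ratio tending to 1 between these times. Hence

$$\frac{\Sigma(t_2)}{\Sigma(t_1)}\to\left(\frac{1+a_2}{1+a_1}\right)^{1/2}>1.\qquad\square$$

The last pions carry little entropy but much of the heat capacity. When they disappear, $c_s^2$ rises abruptly by a factor approaching $5/3$. The effect resembles the known loss of convexity at a phase boundary [14], although the gas has no phase transition there.

This happens far below the freeze-out temperature, so it limits the equilibrium model and is not a prediction for collisions. Above freeze-out, the cooling is bounded by (10) and (17). Stability in that range is established here for zero and for sufficiently small baryon density; we have not proved it at the particular densities of [2].
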